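\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theoremA}{Theorem A}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\cH{{\mathcal H}}
\def\cT{{\mathcal T}}
\def\cY{{\mathcal Y}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\leq{\leqslant}
\def\geq{\geqslant}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
{\LARGE The exact resonance spectrum and the spectral
decomposition of the cusp map}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove the conjecture of Antoniou, Shkarin and Yarevsky that the
Frobenius--Perron operator $U$ of the cusp map $F(x)=1-2\sqrt{|x|}$
has spectrum exactly $[0,1]$ in the Hardy space of the disk
$|z-q|<1+q$, $0<q<1$. We also show that no eigenvalues are embedded
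in $(0,1)$. More precisely, among holomorphic functions of polynomial
growth in the unit disk, $U$ has no eigenvalues outside $[0,1]$, and
each $\lambda\in(0,1)$ has a single eigenfunction, whose order of
growth we find. These eigenfunctions and the constants give an
absolutely convergent spectral decomposition of $U^nf$ for all
polynomials $f$ and all $n$ beyond an absolute constant.
\end{abstract}

\section{Introduction}

The cusp map
$$
F:[-1,1]\to[-1,1],\qquad F(x)=1-2\sqrt{|x|},
$$
models the return map of the Lorenz flow. It is intermittent, since
the fixed point $x=-1$ is neutral. It preserves the probability
measure $d\mu=\frac12(1-x)\,dx$ \cite{hemmer} and is ergodic with
respect to $\mu$ \cite{family,chmv}. The corresponding
Frobenius--Perron operator (F.P.O.) is
$$
Uf(x)=\frac{1-a}2\,f(a)+\frac{1+a}2\,f(-a),\qquad a=\frac{(1-x)^2}4 .
$$
The spectrum of an F.P.O. in a space of analytic functions is called
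the resonance spectrum. It enters the generalized spectral
decompositions of the evolution \cite{tasaki}.

For a class of analytic maps with a neutral fixed point, Rugh
\cite{rugh} found a space in which the spectrum consists of $[0,1]$
and isolated eigenvalues. He also continued a regularized Fredholm
determinant across $(0,1)$. His theory does not decide whether
eigenvalues actually occur. More is known for the Farey map, whose
branches are M\"obius transformations and whose F.P.O. is self-adjoint
in a suitable Hilbert space \cite{isola,prellberg}. No such
realization is known for the cusp map, and the cusp places it outside
Rugh's class.

Antoniou, Shkarin and Yarevsky \cite{asy} proved that $0$ and $1$ are
the only eigenvalues of $U$ on functions analytic on the whole segment
$[-1,1]$. In the Hardy spaces of certain disks with $-1$ on the
boundary they obtained a spectrum of Rugh's type, and they conjectured
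that there are no isolated eigenvalues. Computations for nearby
expanding maps \cite{kauf,family} suggest a real spectrum. The
statistical properties of the cusp map were later studied by inducing
\cite{chmv}, but to our knowledge the conjecture has remained open.

In this paper we prove the conjecture, exclude embedded eigenvalues,
find all eigenfunctions of polynomial growth with non-zero eigenvalue,
and expand the evolution in them. Total positivity takes the place of
self-adjointness. After an elementary reduction, all minors of the
matrix of $U$ are non-negative, and this forces the spectrum to be
real. The minors remain non-negative under a large family of rank one
perturbations. An embedded eigenvalue would be moved off the real axis
by one of these perturbations, and so cannot exist. The calculation
behind the last step is the Fermi golden rule of resonance theory
\cite{simon}. For the neutral branch we use the Fatou coordinate and
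the Laplace transform, as in \cite{rugh}; see also the spectral theory
of critical branching processes in \cite{km}.

Section~2 states Theorems~1--3 and deduces the first two from a
Proposition. Sections~3 and~4 contain the lemmas. The Proposition is
proved in Section~5 and Theorem~3 in Section~6.

\section{The spectrum of the F.P.O.}

We write $D(z,r)$ for an open disk and put $\D=D(0,1)$. For
$q\in(0,1)$, $X_q$ is the Hardy space $H^2$ in $D(q,1+q)$. By $\cT$ we
denote the space of holomorphic functions in $\D$ with
$|f(x)|\leq C(1-|x|)^{-N}$ for some $C$ and $N$. It contains $X_q$ and
the Hardy and Bergman spaces of $\D$. A horocycle is a circle in
$\D\cup\{-1\}$ passing through $-1$.

\begin{theorem}
For every $q\in(0,1)$ the spectrum of $U$ in $X_q$ is the segment
$[0,1]$, and its only eigenvalues are $0$ and $1$.
\end{theorem}

\begin{theorem}
{\rm I.} The point spectrum of $U$ in $\cT$ is $[0,1]$. The
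eigenfunctions with eigenvalue $1$ are the constants.

\noindent{\rm II.} For $\lambda\in(0,1)$ the eigenspace is spanned by
one function $\psi_\lambda$. It is holomorphic in $D(1,2)$, and
$$
|\psi_\lambda(x)|\asymp|1+x|^{-2+\log\lambda}
$$
as $x\to-1$ along any horocycle.
\end{theorem}

\begin{theorem}
There are an integer $n_0$ and non-zero linear functionals
$\widetilde\psi_\lambda$, $\lambda\in(0,1)$, on the space of
polynomials, such that
$\widetilde\psi_\lambda(Uf)=\lambda\widetilde\psi_\lambda(f)$ and
$$
U^nf(x)=\int f\,d\mu+\int_0^1\lambda^n\,\widetilde\psi_\lambda(f)\,
\psi_\lambda(x)\,d\lambda
$$
for all polynomials $f$, all $n\geq n_0$ and all $x\in(-1,1]$. The
integrand is real-analytic in $\lambda\in(0,1)$, and the integral
converges absolutely.
\end{theorem}

Theorem~1 sharpens the following result, which we shall use.

\begin{theoremA}[{\cite[Theorem~3]{asy}}]
The operator $U$ is bounded on $X_q$. Its spectrum consists of $[0,1]$
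and at most countably many isolated eigenvalues.
\end{theoremA}

Put $\phi(u)=(1+u)^2/4$ and
$$
Bf(u)=\frac{1+u}2f(-u)+\frac{1-u}2f(u),\qquad Pg(x)=g(\phi(-x)).
$$
Then $U=PB$. We work with the operator $K=BP=K_0+K_1$, where
$$
K_0g(u)=\phi'(u)\,g(\phi(u)),\qquad K_1g(u)=(K_0g)(-u).
$$
The function $Kg$ is always even, $K1=1$, and a change of variable
gives
\begin{equation}
\int_0^rKg\,du=\int_{\phi(-r)}^{\phi(r)}g\,du,\qquad 0<r\leq1.
\label{mass}
\end{equation}

Throughout, $w=4/(1-u)$. In this coordinate $\D$ is the half-plane
$\re w>2$, and $\phi$ becomes
$$
\Phi(w)=w+1+\frac1{w-1}.
$$
Let $\Omega=\{u:\re w>3\}=D(1/3,2/3)$ and
$\Omega_\pm=\{u\in\Omega:\pm\im u\geq0\}$. Note that
$\phi(\D)\subset\Omega$.

\begin{proposition}
Let $\lambda\neq0$ and $E_\lambda=\{g\in\cT:Kg=\lambda g\}$.

\noindent{\rm I.} If $\lambda\notin(0,1]$, then $E_\lambda=\{0\}$.

\noindent{\rm II.} $E_1$ consists of the constants.

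\noindent{\rm III.} If $\lambda=e^{-t}\in(0,1)$, then
$\dim E_\lambda=1$. For every non-zero $g\in E_\lambda$ there are
constants $a_\pm\neq0$ such that
$$
g(u)=a_\pm w^{2+t}e^{-tw}\bigl(1+O(|w|^{-1})\bigr)+O(1),
\qquad u\in\Omega_\pm .
$$
\end{proposition}

\begin{proof}[Proof of Theorem 2]
The operators $B$ and $P$ preserve $\cT$. For $\lambda\neq0$, $P$ maps
$E_\lambda$ bijectively onto the eigenspace of $U$, with inverse
$B/\lambda$. Also $U(x+x^2)=0$. This gives Part~I and the uniqueness
in Part~II. The function $Pg$ is holomorphic where $|\phi(-x)|<1$,
that is, in $D(1,2)$. On a horocycle $4/(1+x)$ has constant real part,
and the $w$-coordinate of $\phi(-x)$ is $4/(1+x)+1+o(1)$. Part~III of
the Proposition now gives the order of growth.
\end{proof}

\begin{proof}[Proof of Theorem 1]
A function $f\in X_q$ is $O((1-|x|)^{-1/2})$ in $\D$. Hence $f\in\cT$,
and $f(x)=O(|1+x|^{-1})$ on horocycles. By Theorem~2, only $0$ and $1$
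can be eigenvalues in $X_q$, and both have polynomial eigenfunctions.
Theorem~A completes the proof.
\end{proof}

\section{Total positivity}

A matrix is \emph{totally non-negative} (TN) if all its minors are
non-negative. We use three classical facts \cite{pinkus}. Bidiagonal
matrices with non-negative entries are TN. Products of TN matrices are
TN. The eigenvalues of a finite square TN matrix lie in $[0,\infty)$
(Gantmacher--Krein).

The \emph{Newton basis} of a sequence $(\alpha_i)_{i\geq0}$ consists
of the polynomials $\prod_{i<n}(u+\alpha_i)$, $n\geq0$. The first
lemma is known (compare \cite{gp}); we include the short proof.

\begin{lemma}\label{newton}
If $\alpha_i\geq\beta_j$ for all $i,j$, then the matrix expressing the
Newton basis of $(\alpha_i)$ through that of $(\beta_j)$ is TN.
\end{lemma}

\begin{proof}
Interchanging two adjacent terms $\alpha,\beta$ of a sequence changes
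only one basis element. The old element equals the new one plus
$\alpha-\beta$ times the preceding one. If $\alpha\geq\beta$, the
transition matrix is bidiagonal and non-negative. Such interchanges
take $(\alpha_0,\dots,\alpha_N,\beta_0,\dots,\beta_N)$ to
$(\beta_0,\dots,\beta_N,\alpha_0,\dots,\alpha_N)$. Thus every leading
block of our triangular matrix is TN.
\end{proof}

\begin{lemma}\label{sections}
Let $S\geq0$ be bounded and $T$ compact on a Hilbert space. If the
matrix of $S+T$ in an orthonormal basis is TN, then the spectrum of
$S+T$ lies in $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $S_n,T_n$ be the compressions to the first $n$ basis vectors,
extended by zero. For $\lambda\notin[0,\infty)$ the operator
$S_n+T_n-\lambda$ is invertible, and hence so is
$W_n(\lambda)=I+(S_n-\lambda)^{-1}T_n$. Since $T$ is compact,
$W_n(\lambda)\to W(\lambda)=I+(S-\lambda)^{-1}T$ in norm, locally
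uniformly in $\lambda$. By the analytic Fredholm theorem, $W$ is
invertible outside a discrete set. Surround a given
$\lambda\notin[0,\infty)$ by a small circle avoiding this set. The
operators $W_n^{-1}$ are uniformly bounded on the circle, and
therefore at its centre by the maximum principle. So $W(\lambda)$ is
invertible.
\end{proof}

Let $\cH$ be the subspace of even functions in $H^2(\D)$, with the
orthonormal basis $u^{2m}$. Given an integer $k\geq0$ and
$\alpha\in[0,1]$, put
$$
v_{k,\alpha}(u)=(\alpha+u)^k+(\alpha-u)^k .
$$
If $g$ is holomorphic in $\Omega$, then $K_0g$ is holomorphic in $\D$
and near $-1$. Define $g^\flat$ by
$$
K_0g(u)=(\text{a polynomial of degree}<k)+(u+\alpha)^kg^\flat(u).
$$

\begin{lemma}\label{tn}
{\rm I.} For $s\in[-1,0]$, $\gamma_1\geq-1$ and $\gamma_2\geq0$, the
operator
$$
K'g=Kg+\bigl(\gamma_1g^\flat(s)+\gamma_2(g^\flat)'(s)\bigr)v_{k,\alpha}
$$
is bounded on $\cH$, and its spectrum lies in $[0,\infty)$.

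\noindent{\rm II.} The operator $K$ has no eigenvalues in $\cH$
outside $[0,1]$.
\end{lemma}

\begin{proof}
I. We first argue as in \cite[Lemma~8]{asy}. The map $g\mapsto g/w$
is, up to a constant, unitary from $H^2(\D)$ onto $H^2(\re w>2)$. It
takes $K_0$ to the operator
$h\mapsto\bigl(1-\frac1{w-1}\bigr)h(\Phi(w))$. By the Paley--Wiener
theorem, $h(w)=\int_0^\infty e^{-\tau(w-2)}a(\tau)\,d\tau$ with
$a\in L_2$. The shift $S:h\mapsto h(w+1)$ multiplies $a$ by
$e^{-\tau}$, so $S\geq0$. Regarded as an operator from $a$ to the
values on $\re w=2$, the difference $K_0-S$ has a kernel of modulus
$$
e^{-\tau}\Bigl|\Bigl(1-\frac1{w-1}\Bigr)e^{-\tau/(w-1)}-1\Bigr|
\leq\frac{(1+\tau)e^{-\tau}}{|w-1|}.
$$
Hence it is Hilbert--Schmidt. On $\cH$ we have $K=2\Pi K_0$, where
$\Pi$ is the orthogonal projection onto $\cH$. So $K$ and $K'$ are
compact perturbations of $2\Pi S\Pi\geq0$.

It remains to check that the matrix of $K'$ is TN. Let $(b_n)$ be the
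Newton basis of the sequence $\alpha,\dots,\alpha,-s,-s,\dots$, in
which $\alpha$ occurs in the first $k$ places. If $g$ is a polynomial
and $K_0g=\sum h_nb_n$, then $h_k=g^\flat(s)$ and
$h_{k+1}=(g^\flat)'(s)$. Since $K_0u^{2m}=2^{-4m-1}(1+u)^{4m+1}$, we
obtain $K'u^{2m}$ in four steps:
\begin{enumerate}
\item expand $(1+u)^{4m+1}$ in the basis $(b_n)$;
\item replace the coefficient $h_k$ by
$(1+\gamma_1)h_k+\gamma_2h_{k+1}$;
\item expand the $b_n$ in powers of $u$;
\item keep the even powers and multiply by $2^{-4m}$.
\end{enumerate}
The matrices of steps 1 and 3 are TN by Lemma~\ref{newton}, and that
of step 2 is bidiagonal and non-negative. Selecting rows and columns
and scaling rows by positive numbers preserve the TN property.
Lemma~\ref{sections} applies.

II. Part~I applies to $K$ itself. Functions in $\cH$ are integrable on
$(0,1)$, and $\int_0^1|Kg|\,du\leq\int_0^1|g|\,du$ by (\ref{mass}).
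This excludes eigenvalues greater than $1$.
\end{proof}

\section{Analytic continuation of the resolvent}

We recall the attracting Fatou coordinate; see, e.g.,
\cite[Section~2]{ds}. On a sector $|\arg(w-w_0)|<7\pi/8$ with $w_0$
large there is a univalent function $\sigma$, real on the real axis,
such that
\begin{equation}
\sigma(\phi(u))=\sigma(u)+1,\qquad
\sigma(u)=w-\log w+O(|w|^{-1}).
\label{fatou}
\end{equation}
Its image contains the sector
$\Sigma=\{\zeta:|\arg(\zeta-c)|\leq3\pi/4\}$ if $c$ is large. The
first relation extends $\sigma$ to $\Omega$, where the second remains
valid and $\sigma'\neq0$. Let $\chi$ be the inverse of $\sigma$ on
$\Sigma$. Then $1-\chi(\zeta)\sim4/\zeta$ and
$\chi'(\zeta)=O(|\zeta|^{-2})$. We take $c$ so large that
$\chi(\Sigma)\subset D(1,4/5)$ and $\chi(\zeta)\in\Omega$ for
$\re\zeta>c$.

The substitution $\widehat g=(g\circ\chi)\chi'$ turns $K_0$ into the
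shift $\zeta\mapsto\zeta+1$. In particular, the functions
\begin{equation}
e_t=\sigma'e^{-t\sigma}=\tfrac14w^{2+t}e^{-tw}\bigl(1+O(|w|^{-1})\bigr)
\label{et}
\end{equation}
satisfy $K_0e_t=e^{-t}e_t$. For $t\geq0$ they grow polynomially in $w$
on $\Omega$, and they are unbounded on both $\Omega_+$ and $\Omega_-$.

Let $V=\Omega\cup D(1,4/5)$, and let $\cY$ be the closure of the
polynomials in the supremum norm $\|\cdot\|$ on $\overline V$. The
$w$-coordinate of $\phi(-u)$ is
$$
4+\frac{16}{w^2-4}=4+\frac4{w-2}-\frac4{w+2}.
$$
On $\overline V$, where $\re w\geq3$ or $|w|\geq5$, it is bounded and
has real part at least $16/5$. Thus $\phi(-\overline V)$ is a compact
subset of $\Omega$; it also lies in $D(0,1/2)$. By the theorems of
Runge and Montel, $K_1$ maps locally bounded families of holomorphic
functions on $\Omega$ to relatively compact subsets of $\cY$. Note
that $K_1g(1)=0$.

Functions in $\cT$ grow at most polynomially in $w$ on $\Omega$.
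Conversely, if $g$ has such growth on $\Omega$, then $Kg\in\cT$. If
$g$ is bounded on $\Omega$, then $Kg\in\cH$.

For $h\in\cY$ and $|\arg\tau|\leq\pi/8$ define
$$
\Lambda_\tau(h)=\frac1{2\pi i}\int_{\partial\Sigma}
\widehat h(\zeta)e^{\tau\zeta}\,d\zeta ,
$$
with $\partial\Sigma$ oriented upwards. This is holomorphic in $\tau$.
Cauchy's formula gives
$\widehat h(\zeta)=\int_0^\infty\Lambda_\tau(h)e^{-\tau\zeta}d\tau$
for $\re\zeta>c$. A shift of the contour gives
$\Lambda_\tau(K_0p)=e^{-\tau}\Lambda_\tau(p)$ for polynomials $p$.

\begin{lemma}\label{borel}
{\rm I.} $|\Lambda_\tau(h)|\leq C\|h\|\,|\tau|e^{c|\tau|}$. If
$h(1)=0$, then also
$|\Lambda_\tau(h)|\leq C\|h\|\,|\tau|^2e^{c|\tau|}$.

\noindent{\rm II.} $\Lambda_t\neq0$ for every $t>0$.
\end{lemma}

\begin{proof}
I. Move the contour by $1/|\tau|$ to the right. Then use
$|\widehat h|\leq C\|h\||\zeta|^{-2}$, or
$|\widehat h|\leq C\|h\||\zeta|^{-3}$ if $h(1)=0$.

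II. We have $2\pi i\Lambda_t(h)=\int_\Gamma he^{t\sigma}du$, where
$\Gamma=\chi(\partial\Sigma)\cup\{1\}$ is a rectifiable Jordan curve
on which $e^{t\sigma}$ is bounded. Suppose that $\Lambda_t$ vanishes
on polynomials. Then the Cauchy integral of $e^{t\sigma}$ over
$\Gamma$ vanishes outside $\Gamma$. By the jump formula it equals
$\pm e^{t\sigma}$ inside. As $u\uparrow1$, however, the Cauchy
integral is $O((1-u)^{-1})$, while $e^{t\sigma}$ grows exponentially.
\end{proof}

For $\lambda\notin[0,1)$ and $h\in\cY$ define $g=R_0(\lambda)h$ by
\begin{equation}
\widehat g(\zeta)=\int_0^\infty
\frac{\Lambda_\tau(h)\,e^{-\tau\zeta}}{\lambda-e^{-\tau}}\,d\tau,
\qquad\re\zeta>c .
\label{r0}
\end{equation}
Then $(\lambda-K_0)g=h$, and $g$ extends to $\Omega$ by the formula
\begin{equation}
g=\sum_{j<n}\lambda^{-j-1}K_0^jh+\lambda^{-n}\sigma'\,
\widehat g(\sigma+n),
\label{ext}
\end{equation}
with $n$ large. For $\lambda$ near a point of $(0,1)$ we always write
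$t=-\log\lambda$. Letting the path in (\ref{r0}) pass above or below
$t$, we obtain operators $R_0^+(\lambda)$ and $R_0^-(\lambda)$. They
continue $R_0$ holomorphically from the upper and the lower half-plane
respectively. By the residue theorem,
\begin{equation}
R_0^+(\lambda)h-R_0^-(\lambda)h=-\frac{2\pi i}\lambda\,\Lambda_t(h)\,e_t .
\label{jump0}
\end{equation}

\begin{lemma}\label{free}
{\rm I.} The function $R_0(\lambda)h$ is bounded on $\Omega$ if
$\lambda\notin[0,1]$, and also if $\lambda=1$ and $h(1)=0$. For
$\lambda\in(0,1)$ the function $R_0^\pm(\lambda)h$ is bounded on
$\Omega_\mp$ and grows at most polynomially in $w$ on $\Omega$.

\noindent{\rm II.} Let $\lambda\neq0$ and $K_0g=\lambda g$, where $g$
is holomorphic on $\Omega$ and grows at most polynomially in $w$. If
$\lambda\notin(0,1]$, then $g=0$. If $\lambda=e^{-t}$ with $t\geq0$,
then $g$ is a multiple of $e_t$.
\end{lemma}

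\begin{proof}
I. For $R_0$ and $R_0^+$ we can turn the path into the ray
$\arg\tau=\theta$, with a small $\theta>0$, without crossing poles. On
this ray $\Lambda_\tau(h)/(\lambda-e^{-\tau})=O(|\tau|e^{c|\tau|})$.
Hence $\widehat g$ continues holomorphically to
$\re(e^{i\theta}\zeta)>c$, and it is $O(|\zeta|^{-2})$ wherever
$\re(e^{i\theta}\zeta)-c\geq\delta|\zeta|$. By (\ref{fatou}), this
inequality holds on $\sigma(\Omega_-)+n$ for large $n$ and small
$\delta>0$. Since $\sigma'=O(|w|^2)$, formula (\ref{ext}) shows that
$g$ is bounded on $\Omega_-$. The ray $\arg\tau=-\theta$ deals with
$R_0$ and $R_0^-$ on $\Omega_+$. The polynomial bound follows from
(\ref{jump0}).

II. Choose $t$ with $e^{-t}=\lambda$. The function
$e^{t\zeta}\widehat g(\zeta)$ has period $1$. Its Fourier coefficients
are $\int_\zeta^{\zeta+1}\widehat g(z)e^{(t-2\pi ij)z}dz$, for any
$\zeta$ with $\re\zeta>c$. Unless $t-2\pi ij\in[0,\infty)$, this
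integral tends to zero as $\zeta\to\infty$ upwards, downwards or to
the right.
\end{proof}

Put $M(\lambda)=K_1R_0(\lambda)$ and
$M^\pm(\lambda)=K_1R_0^\pm(\lambda)$. These are compact operators on
$\cY$. Let $\lambda\notin[0,1]$. If $h=M(\lambda)h$, then
$g=R_0(\lambda)h$ is bounded on $\Omega$ and $Kg=\lambda g$. So $g$
extends to an element of $\cH$, and $h=K_1g=0$ by Lemma~\ref{tn}.
Therefore
$$
R(\lambda)=R_0(\lambda)(I-M(\lambda))^{-1}
$$
is holomorphic in $\C\setminus[0,1]$, and $R(\lambda)h$ is the unique
bounded solution of $(\lambda-K)g=h$ on $\Omega$. For an even
polynomial $v$ we have $R(\lambda)v\in\cH$.

Put $m(\lambda,s)=(R(\lambda)v_{k,\alpha})^\flat(s)$. For
$s\in[-1,0]$, $\gamma_1\geq-1$, $\gamma_2\geq0$ and non-real
$\lambda$,
\begin{equation}
\gamma_1m(\lambda,s)+\gamma_2\partial_sm(\lambda,s)\neq1 .
\label{key}
\end{equation}
Indeed, in the case of equality $R(\lambda)v_{k,\alpha}$ would be an
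eigenfunction of $K'$ with a non-real eigenvalue.

By the analytic Fredholm theorem, $R^\pm=R_0^\pm(I-M^\pm)^{-1}$ are
meromorphic near $(0,1)$. With $g^*(u)=\overline{g(\bar u)}$ we have
$R^-(\bar\lambda)h^*=(R^+(\lambda)h)^*$. Define
$$
A_\lambda=\Lambda_t\circ(I-M^+(\lambda))^{-1},\qquad
\Delta(\lambda)=R^+(\lambda)v-R^-(\lambda)v ,
$$
where $v$ is an even polynomial. Since $(I-M^\pm)^{-1}=I+K_1R^\pm$,
formula (\ref{jump0}) gives
\begin{equation}
\Delta(\lambda)=R_0^-(\lambda)K_1\Delta(\lambda)
-\frac{2\pi i}\lambda A_\lambda(v)\,e_t .
\label{jump}
\end{equation}
For every polynomial $p$ we have $R^+(\lambda)(\lambda-K)p=p$, whence
$(I-M^+)^{-1}(\lambda-K)p=(\lambda-K_0)p$. Applying $\Lambda_t$, we
get
\begin{equation}
A_\lambda(Kp)=\lambda A_\lambda(p).
\label{left}
\end{equation}

\begin{lemma}\label{nopole}
The operators $I-M^\pm(\lambda)$ are invertible for every
$\lambda\in(0,1)$.
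\end{lemma}

\begin{proof}
By symmetry it is enough to consider $M^+$. Suppose that
$(I-M^+)^{-1}$ has a pole of order $\nu$ at $\lambda_0\in(0,1)$, with
leading coefficient $Q$. Put $L=R_0^+(\lambda_0)Q$. Then $K_1L=Q$, so
$L\neq0$ is the leading coefficient of $R^+$. Its values solve
$Kg=\lambda_0g$ and are bounded on $\Omega_-$.

\emph{Step 1: choice of the perturbation.}
Take a polynomial $p$ with $Lp\neq0$. Then $LKp=\lambda_0Lp\neq0$, so
$L$ does not vanish on some even power of $u$. For all large $k$,
$Lv_{k,\alpha}$ is therefore a non-zero polynomial in $\alpha$. It
follows that the $v_{k,\alpha}$ with $Lv_{k,\alpha}\neq0$ span the
even polynomials. Fix one of them, call it $v$, and put $G=Lv$.

The map $g\mapsto g^\flat$ is injective on the solutions of
$Kg=\lambda_0g$. Indeed, if $g^\flat=0$, then $K_0g$ is a polynomial,
and so $g$ is an even polynomial. But $K$ doubles the degree of an
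even polynomial and fixes the constants.

\emph{Step 2: the pole is simple and $G$ is bounded.}
For all but finitely many $s\in[-1,0]$ we have $G^\flat(s)\neq0$. The
continuation of $1/m(\cdot,s)$ from above then has a zero of order
$\nu$ at $\lambda_0$. It is real on $2\nu$ arcs which leave
$\lambda_0$ at equal angles. By (\ref{key}) with $\gamma_2=0$, none of
these arcs enters the upper half-plane. Hence $\nu=1$ and $G^\flat(s)$
is real. By injectivity $G=G^*$, so $G$ is bounded on all of $\Omega$.
Write
$$
R^+(\lambda)v=\frac G{\lambda-\lambda_0}+G_0+O(\lambda-\lambda_0).
$$
We see that $\Delta$ is holomorphic at $\lambda_0$, and that
$\Delta(\lambda_0)=G_0-G_0^*$ solves $Kg=\lambda_0g$.

\emph{Step 3: the golden rule.}
Let $\ell(g)=\gamma_1g^\flat(s)+\gamma_2(g^\flat)'(s)$, with real
$\gamma_1$, $\gamma_2\geq0$ and $\ell(G)\neq0$. For small $\epsilon>0$
the equation $\epsilon\ell(R^+(\lambda)v)=1$ has a root
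$$
\lambda=\lambda_0+\epsilon\ell(G)+\epsilon^2\ell(G)\ell(G_0)+O(\epsilon^3).
$$
By (\ref{key}) its imaginary part is not positive. Since $\ell(G)$ is
real,
$$
\ell(G)\,\im\ell(G_0)\leq0 .
$$
This inequality is unchanged under $\ell\mapsto-\ell$, so it holds for
all real $\gamma_1,\gamma_2$. Two real linear forms whose product does
not change sign are linearly dependent. Thus the Wronskian of
$G^\flat$ and $\Delta(\lambda_0)^\flat=2i\im G_0^\flat$ vanishes on
$[-1,0]$. By analyticity and injectivity, $\Delta(\lambda_0)$ is a
multiple of $G$. In particular it is bounded on $\Omega$.

\emph{Step 4: the contradiction.}
By (\ref{jump}), $A_\lambda(v)$ is holomorphic at $\lambda_0$. At
$\lambda=\lambda_0$ the functions $\Delta$ and $R_0^-K_1\Delta$ are
bounded on $\Omega_+$, but $e_t$ is not. Hence $A_\lambda(v)\to0$ as
$\lambda\to\lambda_0$. By Step~1 this holds for all even polynomials,
and by (\ref{left}) for all polynomials. So the Laurent coefficients
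of $A_\lambda$ of non-positive order vanish on a dense subset of
$\cY$, and $\|A_\lambda\|\to0$. Then
$\Lambda_t=A_\lambda\circ(I-M^+(\lambda))$ vanishes at
$t=-\log\lambda_0$, contrary to Lemma~\ref{borel}.
\end{proof}

\section{Proof of the Proposition}

Let $g\in E_\lambda$. Then $(\lambda-K_0)g=K_1g\in\cY$.

I. By Lemma~\ref{free}, $g=R_0(\lambda)K_1g$, and this function is
bounded on $\Omega$. Hence $g\in\cH$, and $g=0$ by Lemma~\ref{tn}.

II. By Lemma~\ref{free}, $g=R_0(1)K_1g+b\sigma'$, where $b$ is a
constant and the first term is bounded. From (\ref{mass}) we get
$$
\int_r^{\phi(r)}g\,du=\int_0^{\phi(-r)}g\,du .
$$
As $r\uparrow1$, the left side tends to $b$ by (\ref{fatou}), and the
right side tends to $0$. So $g$ is bounded, and $Pg$ is a bounded
fixed point of $U$. It is constant by ergodicity, and hence so is $g$.

III. By Lemma~\ref{free}, $g=R_0^\mp(\lambda)K_1g+b_\pm e_t$ with some
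constants $b_\pm$. Applying $K_1$ and using Lemma~\ref{nopole}, we
obtain
$$
g=b_\pm\bigl(e_t+R^\mp(\lambda)K_1e_t\bigr).
$$
Conversely, each of the two expressions in brackets belongs to
$E_\lambda$, and equals $e_t+O(1)$ on $\Omega_\pm$ respectively. Thus
$\dim E_\lambda=1$, and $b_\pm\neq0$ if $g\neq0$. The asymptotic
formula follows from (\ref{et}). \qed

\section{Proof of Theorem 3}

For $\lambda\in(0,1)$ we put
$$
g_\lambda=e_t+R^-(\lambda)K_1e_t,\qquad\psi_\lambda=Pg_\lambda,\qquad
\widetilde\psi_\lambda(f)=\lambda^{-2}A_\lambda(Bf).
$$
By Lemma~\ref{nopole} these depend analytically on $\lambda$, and
(\ref{jump}) gives
\begin{equation}
\Delta(\lambda)=-\frac{2\pi i}\lambda A_\lambda(v)\,g_\lambda .
\label{density}
\end{equation}
Relation (\ref{left}) gives
$\widetilde\psi_\lambda(Uf)=\lambda\widetilde\psi_\lambda(f)$. We have
$A_\lambda\neq0$ by Lemma~\ref{borel}. By (\ref{left}), $A_\lambda$ is
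non-zero on some even polynomial, and $B$ fixes even polynomials.
Hence $\widetilde\psi_\lambda\neq0$.

We need to control the resolvent at the two ends of the spectrum.

\begin{lemma}\label{one}
Let $v$ be an even polynomial with $\int_0^1v\,du=0$. Then
$R(\lambda)v$ and $R^\pm(\lambda)v$ (the latter for $\lambda<1$) are
$O\bigl(\bigl|\log|\lambda-1|\bigr|\bigr)$ as $\lambda\to1$, locally
uniformly in $\Omega$.
\end{lemma}

\begin{proof}
By symmetry we may assume $\im\lambda\geq0$. For $\lambda<1$ we take
the operators with the sign $+$ and omit the sign. For $\lambda$ near
$1$ the path in (\ref{r0}) can be replaced by the ray
$\arg\tau=\pi/8$, on which
$$
|\lambda-e^{-\tau}|\geq\delta\min\{1,|\tau|+|\lambda-1|\}.
$$
By Lemma~\ref{borel} and dominated convergence,
$R_0(\lambda)h\to R_0(1)h$ locally uniformly in $\Omega$ and uniformly
for $\|h\|\leq1$. In particular $M(\lambda)\to M(1)$ in norm.

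Put $J_\lambda(h)=\int_0^1R_0(\lambda)h\,du$. The part of this
integral over $(\chi(2c),1)$ equals
$$
\int_{\arg\tau=\pi/8}
\frac{\Lambda_\tau(h)\,e^{-2c\tau}}{\tau(\lambda-e^{-\tau})}\,d\tau .
$$
Lemma~\ref{borel} shows that
$J_\lambda(v)=O\bigl(\bigl|\log|\lambda-1|\bigr|\bigr)$, and that
$J_\lambda\to J_1$ in norm on the subspace $\{h\in\cY:h(1)=0\}$.

Let $h_\lambda=(I-M(\lambda))^{-1}v$. Then $h_\lambda-v$ belongs to
this subspace. The function $g=R_0(\lambda)h_\lambda$ is bounded on
$[0,1)$ and satisfies $(\lambda-K)g=v$. Integrating over $(0,1)$ and
using (\ref{mass}), we find $J_\lambda(h_\lambda)=0$.

Suppose that $\|h_\lambda\|/\bigl|\log|\lambda-1|\bigr|\to\infty$
along a sequence $\lambda\to1$. Since $M(1)$ is compact, a subsequence
of $h_\lambda/\|h_\lambda\|$ converges to some $h\neq0$ with
$h=M(1)h$. Then $R_0(1)h$ is a non-zero element of $E_1$, that is, a
non-zero constant. But dividing
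$J_\lambda(v)+J_\lambda(h_\lambda-v)=0$ by $\|h_\lambda\|$ and passing
to the limit gives $J_1(h)=0$. This contradiction proves the lemma.
\end{proof}

From now on $\alpha=0$ and $k$ is even, so that $v_{k,0}=2u^k$. We
write $\|g\|_r=\max_{|u|\leq r}|g(u)|$.

\begin{lemma}\label{zero}
There is an integer $N$, independent of $k$, with the following
property. If $|\lambda|>0$ is sufficiently small,
$\epsilon\in\{0,1\}$, $g\in\cT$ and $(\lambda-K)g=\epsilon v_{k,0}$,
then
$$
\|g\|_{1/2}\leq C_k|\lambda|^{-N}
\Bigl(\epsilon+\int_{-1/2}^0|g^\flat(s)|\,ds\Bigr).
$$
\end{lemma}

\begin{proof}
Below, constants may depend on $k$, but exponents do not. We first
show that
\begin{equation}
\|g\|_{2/3}\leq C|\lambda|^{-N_1}(\epsilon+\|g\|_{1/2}).
\label{e1}
\end{equation}
The function $h=\epsilon v_{k,0}+K_1g$ satisfies
$\|h\|\leq C(\epsilon+\|g\|_{1/2})$. By Lemma~\ref{free},
$g=R_0(\lambda)h$, or $g=R_0^+(\lambda)h+be_t$ if $\lambda>0$. Deform
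the path in (\ref{r0}) inside the strip $|\im\tau|\leq1$ so that it
keeps the distance $1/2$ from the zeros of $\lambda-e^{-\tau}$. On
this path $|\lambda-e^{-\tau}|\geq\delta|\lambda|$. With (\ref{ext}),
this bounds $R_0(\lambda)h$ and $R_0^+(\lambda)h$ on any fixed compact
subset of $\Omega$ by $C\|h\|$ times a power of $|\lambda|^{-1}$. On
such a set $|e_t|=|\sigma'\lambda^\sigma|$ is bounded above and below
by constant multiples of powers of $\lambda$. So $b$ is estimated in
the same way by evaluating at $u=0$. Finally,
$g=(\epsilon v_{k,0}+Kg)/\lambda$ and $\phi(\D)\subset\Omega$, which
gives (\ref{e1}).

Next we show that
\begin{equation}
\|g\|_{1/2}\leq C|\lambda|^{-1}(\epsilon+\|g^\flat\|_{1/2}).
\label{e2}
\end{equation}
The equation gives $g=p+g_1$, where $p$ is an even polynomial of
degree less than $k$ and
$$
\lambda g_1(u)=\epsilon v_{k,0}(u)+u^k\bigl(g^\flat(u)+g^\flat(-u)\bigr).
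$$
The operator $K$ is injective on the finite-dimensional space of such
polynomials $p$. Hence, for small $|\lambda|$,
$$
\|p\|_{1/2}\leq C\|(\lambda-K)p\|_{1/3}
=C\|\epsilon v_{k,0}-(\lambda-K)g_1\|_{1/3}
\leq C'(\epsilon+\|g_1\|_{1/2}),
$$
because $\phi(1/3)<1/2$. This proves (\ref{e2}).

For $H$ holomorphic in $\D$, Cauchy's estimate for $H'$ gives
$$
\max_{[-1/2,0]}|H|^2\leq C\|H\|_{3/5}\int_{-1/2}^0|H|\,ds .
$$
Combining this with the two-constants theorem
\cite[Section~4.3]{ransford} in the disk $D(0,3/5)$ slit along
$[-1/2,0]$, we get
\begin{equation}
\|H\|_{1/2}\leq C\Bigl(\int_{-1/2}^0|H|\,ds\Bigr)^{\theta}
\|H\|_{3/5}^{1-\theta}
\label{e3}
\end{equation}
with an absolute constant $\theta\in(0,1)$. Take $H=g^\flat$. Since
$\phi(3/5)<2/3$, we have $\|g^\flat\|_{3/5}\leq C\|g\|_{2/3}$. For
$y=\epsilon+\|g\|_{1/2}$ and $z=\epsilon+\int_{-1/2}^0|g^\flat|\,ds$,
inequalities (\ref{e1})--(\ref{e3}) yield
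$y\leq C|\lambda|^{-1-N_1}z^\theta y^{1-\theta}$. Any integer
$N\geq(1+N_1)/\theta$ will do.
\end{proof}

We now estimate $m(\lambda,s)$ for $\im\lambda>0$. By (\ref{key}) it
omits $(-\infty,-1]$ and $(0,\infty)$. By the open mapping theorem it
also omits $0$, unless it vanishes identically, in which case the
bounds below are trivial. The map $z\mapsto z+1/z$ takes the upper
half-plane conformally onto the plane slit along $(-\infty,-2]$ and
$[2,\infty)$. Therefore
$$
4m+2=z_1-z_2,\qquad z_2=-1/z_1,
$$
where $z_1,z_2$ are holomorphic functions of $\lambda$ with positive
imaginary part. Their values at $\lambda=2i$ are bounded uniformly in
$s\in[-1,0]$. The Nevanlinna representation of $z_1$ and $z_2$ gives,
uniformly in $s$,
$$
|m(\lambda,s)|\leq\frac C{\im\lambda}\quad(|\lambda|\leq1),\qquad
\int_0^1|\im m(\lambda+i0,s)|\,d\lambda\leq C .
$$

For $v=v_{k,0}$ we have
$\Delta(\lambda)^\flat(s)=2i\im m(\lambda+i0,s)$. Apply
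Lemma~\ref{zero} to $R(\lambda)v$ with $\epsilon=1$, and to
$\Delta(\lambda)$ with $\epsilon=0$. For $0\leq u\leq1/4$ we obtain
\begin{equation}
|\lambda^N(R(\lambda)v)(u)|\leq\frac C{|\im\lambda|}\ \text{ near }
\lambda=0,\qquad
\int_0^{1/2}\lambda^N|\Delta(\lambda)(u)|\,d\lambda<\infty .
\label{ends}
\end{equation}
For $0\leq u<1$, the equation $K_0g=\lambda g-K_1g-\epsilon v$
expresses $g(\phi(u))$ through $g(u)$ and $g(\phi(-u))$, with
coefficients bounded as $\lambda\to0$. Here $\phi(-u)\in[0,1/4]$, and
the iterates of $0$ under $\phi$ increase to $1$. So (\ref{ends})
holds for every $u\in[0,1)$, with the same $N$. By linearity it holds
for every even polynomial $v$.

Let $v$ be an even polynomial with $\int_0^1v\,du=0$, and fix
$u\in[0,1)$. The function $Z(\lambda)=\lambda^N(R(\lambda)v)(u)$ is
holomorphic outside $[0,1]$. By (\ref{ends}), Lemmas~\ref{nopole}
and~\ref{one}, and \cite[Theorem~3.1.11]{hormander}, the jump
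$Z(\lambda+i0)-Z(\lambda-i0)$ is a distribution of order at most $2$,
supported in $[0,1]$. Away from $0$ it coincides with the integrable
function $\lambda^N\Delta(\lambda)(u)$, extended by zero outside
$(0,1)$; at $\lambda=1$ this follows from Lemma~\ref{one} by dominated
convergence. The difference of the two is supported at $0$ and has
order at most $2$, so it is annihilated by $\lambda^3$.

For large $|\lambda|$ we have $R(\lambda)v=\sum_n\lambda^{-n-1}K^nv$.
Contracting the contour in Cauchy's formula to $[0,1]$ and using
(\ref{density}), we get for $n\geq N+3$
\begin{align*}
K^nv(u)&=\frac1{2\pi i}\oint\lambda^n(R(\lambda)v)(u)\,d\lambda
=-\frac1{2\pi i}\int_0^1\lambda^n\Delta(\lambda)(u)\,d\lambda\\
&=\int_0^1\lambda^{n-1}A_\lambda(v)\,g_\lambda(u)\,d\lambda ,
\end{align*}
and the last integral converges absolutely.

Finally, let $f$ be a polynomial. Then $\int_0^1Bf\,du=\int f\,d\mu$,
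and we take $v=Bf-\int f\,d\mu$. By (\ref{left}), $A_\lambda(1)=0$.
Since $U^n=PK^{n-1}B$ and $\phi(-x)\in[0,1)$ for $x\in(-1,1]$, the
theorem follows with $n_0=N+4$. \qed

\section{Concluding remarks}

1. The absence of isolated eigenvalues, which is the conjecture of
\cite{asy}, already follows from Theorem~A and Lemma~\ref{tn}: an
eigenfunction $f\in X_q$ with $\lambda\neq0$ gives the eigenfunction
$Bf\in\cH$ of $K$. Sections~4--6 are needed to describe what happens
on the segment itself.

2. The growth condition in Theorem~2 cannot be dropped. Let
$\lambda=e^{-t}\notin[0,1]$. Then $e_t$ is unbounded on $\Omega$, and
$e_t+R(\lambda)K_1e_t$ is a non-zero solution of $Kg=\lambda g$. It
extends holomorphically to $\D$. Thus every complex number is an
eigenvalue of $U$ in the space of all holomorphic functions in $\D$.

3. By Theorems~2 and~3, a polynomial observable relaxes to equilibrium
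through a continuum of resonances, with one mode for each
$\lambda\in(0,1)$ and no further discrete terms. We have not computed
the least value of $n_0$. We also do not know the largest class of
analytic observables for which the decomposition converges.

\end{document}
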